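\documentclass[11pt, a4paper]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Px}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\dist}{dist}

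\title{Optimal Taylor expansions for first-passage time\\ distributions of Brownian motion\\ under rough boundary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The distribution of the time at which Brownian motion first reaches a moving boundary is known to admit a Taylor expansion in Cameron--Martin perturbations of the boundary. We determine how rough the perturbation may be. At every continuous boundary starting above the origin, we bound the $n$-th Taylor term and the corresponding remainder by $C^n\int_0^{T/n}\omega(\delta)^n\delta^{-(n+1)/2}\,\dif\delta$, where $T$ is the time horizon and $\omega$ is the modulus of continuity of a perturbation vanishing at zero. A matching lower bound holds for all moduli and all $n\ge2$ at every Lipschitz boundary. Finiteness of the integral is therefore necessary and sufficient for differentiability of order $n\ge 2$. In particular, the boundary-to-distribution map is $n$ times Fr\'echet differentiable along $\alpha$-H\"older functions if and only if $\alpha>\frac12-\frac1{2n}$, and analytic if and only if $\alpha\ge\frac12$. As an application, we identify the leading term in the error of polygonal boundary approximation.
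\end{abstract}

\section{Introduction}

The law of the first-passage time of Brownian motion is explicit for very few boundaries. It is therefore common to replace a given boundary by a nearby tractable one, such as a polygon~\cite{NFK,PW}, and one then needs to know how the law responds to the change.

Borovkov and Novikov~\cite{BN} bounded the response by the uniform norm of the perturbation when the boundary is Lipschitz. First derivatives in directions from the Cameron--Martin space $\sH$ go back to Cameron~\cite{Cam}. For diffusions and twice continuously differentiable boundaries, Borovkov and Downes~\cite{BD} found the first derivative in twice continuously differentiable directions, and Liang and Borovkov~\cite{LB} also treated directions in $\sH$. At higher orders, Hobson, Williams and Wood~\cite{HWW} expanded crossing probabilities about a linear boundary, and Ishitani and Nishino~\cite{IN} derived integration by parts formulae for Wiener measure between two curves. The closest work to ours is that of Liang~\cite{L}, who proved that the whole distribution function is infinitely differentiable along $\sH$ at every continuous boundary, with an explicit remainder bound.

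The space $\sH$ enters because other shifts make Wiener measure singular. A crossing probability, however, depends on a perturbation only at times when the path is near the boundary, and there are few such times. We use this to replace the Cameron--Martin norm by a much weaker quantity, and we show that this quantity is optimal in terms of the modulus of continuity. H\"older exponent $\frac12$ turns out to be the threshold for analyticity. Regularity of order $\frac12$ is also critical in the theory of heat layer potentials on time-varying domains~\cite{HL,LM}, which we do not use.

\subsection{Overview of results}

Fix $T>0$ and let $W$ be a standard Brownian motion. For a continuous $g$ on $[0,T]$ with $g(0)>0$, put
\[
\tau_g:=\inf\{t\in[0,T]:W_t\ge g(t)\},\qquad \Fb[g](t):=\Px(\tau_g>t),\quad t\in[0,T],
\]
where $\inf\emptyset=\infty$. Whenever the directional derivatives exist, write
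\[
R_m[g,h]:=\Fb[g+h]-\sum_{j=0}^m\frac1{j!}\nabla^j_{(h,\ldots,h)}\Fb[g].
\]
The remainder bound in \cite[Theorem~1]{L} is
\begin{equation}\label{eq:liang}
|R_m[g,h](t)|\le \Fb[g](t)^{1/2}\sum_{j>m}\frac{1}{\sqrt{j!}}\Bigl(\int_0^t\dot h(s)^2\,\dif s\Bigr)^{j/2},\qquad h\in\sH.
\end{equation}
Our results are expressed through the integrals
\begin{equation}\label{eq:J}
J_n(\omega):=\int_0^{T/n}\frac{\omega(\delta)^n}{\delta^{(n+1)/2}}\,\dif\delta .
\end{equation}
Theorem~\ref{thm:upper} shows that, if $h(0)=0$ and $h$ has modulus of continuity $\omega_h$, then
\[
\|R_{n-1}[g,h]\|_\infty\le C_g\,C^nJ_n(\omega_h),
\]
where $C$ is absolute and $g$ need only be continuous. Theorem~\ref{thm:lower} shows that, at any Lipschitz $g$, for any modulus $\omega$ and any $n\ge2$, the supremum of the $n$-th Taylor term over perturbations with $\omega_h\le\omega$ is at least $c_g^nJ_n(\omega)$.

These two bounds give necessary and sufficient conditions for differentiability of each order and for analyticity (Theorem~\ref{thm:class}). The first order is exceptional: the derivative exists in every continuous direction, although it is never a Fr\'echet derivative in the uniform norm (Proposition~\ref{prop:first}).

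\subsection{Proof outline and paper organisation}

As in~\cite{L}, we start from the Cameron--Martin formula, which expresses derivatives of $\Fb$ as Hermite coefficients of $\one_{\tau_g>t}$. We take these coefficients in the Schauder basis and bound the sum of their absolute values. An integration by parts shows that only those dyadic intervals $I$ contribute on which the path comes within $|I|^{1/2}$ of the boundary. This step is analogous to the $\ell^1$ bounds on Fourier coefficients of decision trees (see~\cite{Tal}).

The main estimate, Proposition~\ref{prop:near}, says that any $n$ consecutive dyadic levels contain only $O(n)$ such intervals, in the sense of $n$-th moments and uniformly in the boundary. For Brownian motion without drift, a first-moment bound on the number of near-maximal dyadic points of one level appears in~\cite{GVM}. For an arbitrary boundary we use a Peierls-type argument. We raise the path on some of these intervals and show that the chosen intervals can be recovered from the modified path. The argument also uses Gaussian concentration and the one-third translation trick of dyadic harmonic analysis (see e.g.~\cite{Mei}). The lower bound rests on the positivity of mixed derivatives in Schauder directions with non-overlapping supports.

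Section~\ref{sec:prelim} fixes notation. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} contains three examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moduli of continuity and differentiability}

Let $\sC$ be the space of continuous functions on $[0,T]$ with the uniform norm. The space $\sH$ consists of the absolutely continuous $h$ with $h(0)=0$ and $\|h\|_\sH^2:=\int_0^T\dot h^2<\infty$. Set $\sU:=\{g\in\sC:g(0)>0\}$ and
\[
\sU_a:=\{g\in\sC:g\ge a\text{ on }[0,a^2]\},\qquad 0<a\le\sqrt T.
\]
The sets $\sU_a$ are convex, and each $g\in\sU$ is an interior point of $\sU_a$ for all small $a$.

A \emph{modulus} is a continuous, non-decreasing, subadditive function $\omega\not\equiv0$ on $[0,T]$ with $\omega(0)=0$. Every modulus satisfies
\begin{equation}\label{eq:subadd}
\omega(s)/s\le2\omega(\delta)/\delta,\qquad 0<\delta\le s\le T.
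\end{equation}
For $h\in\sC$ let $\omega_h(\delta):=\sup_{|s-u|\le\delta}|h(s)-h(u)|$. Denote by $\sC^\omega$ the Banach space of those $h$ for which
\[
\|h\|_\omega:=|h(0)|+\sup_{\delta>0}\omega_h(\delta)/\omega(\delta)<\infty .
\]
It contains all Lipschitz functions, and its unit ball is relatively compact in $\sC$. For $\omega(\delta)=\delta^\alpha$, $0<\alpha\le1$, we write $\sC^{0,\alpha}$. Note that $\sH$ embeds continuously in $\sC^{0,1/2}$.

Let $\sZ$ be a Banach space continuously embedded in $\sC$. In the terminology of~\cite{L}, $\Fb$ is \emph{$n$ times weakly $\sZ$-differentiable at $g$} if
\[
\nabla^n_{(h_1,\ldots,h_n)}\Fb[g]:=\frac{\partial^n}{\partial z_1\cdots\partial z_n}\Fb\Bigl[g+\sum_iz_ih_i\Bigr]\Big|_{z=0}
\]
defines a bounded $n$-linear map from $\sZ^n$ to $\sC$. It is \emph{$n$ times strongly $\sZ$-differentiable at $g$} if $h\mapsto\Fb[g+h]$ is $n$ times Fr\'echet differentiable at the origin of $\sZ$. We call it \emph{$\sZ$-analytic at $g$} if it has strong derivatives of all orders, the $n$-th Taylor term is bounded by $(A\|h\|_\sZ)^n$ for some $A$ and all $n\ge1$, and the Taylor series sums to $\Fb[g+h]$ for small $\|h\|_\sZ$. When $g$ is not mentioned, the property is meant at every $g\in\sU$.

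\subsection{Schauder functions}

In this subsection $T=1$. A \emph{dyadic interval of level $k=k(I)\ge0$} is a set $I=[j2^{-k},(j+1)2^{-k}]$ with $j\ge0$ an integer. It is \emph{initial} if $j=0$. Put
\[
r_I=r_k:=2^{-k/2},\qquad e_I(s):=r_I^{-1}\dist(s,\mathbb R\setminus I),\qquad \xi_I:=\int\dot e_I\,\dif W,
\]
so that $0\le e_I\le r_I/2$. Let $\cD$ consist of the dyadic subintervals of $[0,1]$ and one extra symbol $*$, with $e_*(s):=s$ and $\xi_*:=W_1$. The functions $e_I$, $I\in\cD$, form an orthonormal basis of $\sH$, the $\xi_I$ are independent standard normal variables, and $W=\sum_{I\in\cD}\xi_Ie_I$ on $[0,1]$. This is the L\'evy--Ciesielski construction. The use of this basis to measure H\"older regularity is due to Ciesielski~\cite{Cie}.

For $h\in\sC$, let $h^\circ$ equal $h$ on $(0,1]$ and vanish at $0$. Define $c_*(h):=h(1)$ and
\[
c_I(h):=r_I^{-1}\bigl(2h^\circ(\tfrac{p+q}2)-h^\circ(p)-h^\circ(q)\bigr),\qquad I=[p,q].
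\]
Then $\Pi_Kh:=c_*(h)e_*+\sum_{k(I)<K}c_I(h)e_I$ is the polygon interpolating $h^\circ$ at the multiples of $2^{-K}$. For $h\in\sH$ one has $\sum_{I\in\cD}c_I(h)^2=\|h\|_\sH^2$.

\section{Main results}\label{sec:main}

\subsection{Taylor expansions with optimal remainder}

\begin{theorem}\label{thm:upper}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $\omega$ is a modulus with $J_n(\omega)<\infty$, then $\Fb:\sU\to\sC$ is $n$ times strongly $\sC^\omega$-differentiable.
\item[(ii)] There is an absolute constant $C$ such that, if $g,g+h\in\sU_a$ and $J_n(\omega_h)<\infty$, then
\begin{equation}\label{eq:main}
\|R_{n-1}[g,h]\|_\infty\le C^n\Bigl(\frac{J_n(\omega_h)}a+\frac{|h(0)|^n}{a^n}\Bigr).
\end{equation}
The same bound holds for $\frac1{n!}\|\nabla^n_{(h,\ldots,h)}\Fb[g]\|_\infty$, with no condition on $g+h$. In both bounds, $J_n(\omega_h)$ may be replaced by $J_n(\omega_{h-v})+\|v\|_\sH^n/\sqrt{n!}$ for any $v\in\sH$.
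\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) with $\omega(\delta)=\sqrt\delta$ contains the differentiability assertion of \cite[Theorem~1]{L}, and part (ii) with $v=h$ recovers the rate in~\eqref{eq:liang} up to the factor $C^n/a$. We have not tried to make $C$ small. For numerical work with $\|h\|_\sH$ small, the explicit bound~\eqref{eq:liang} remains preferable.
\end{remark}

The dependence of~\eqref{eq:main} on both $n$ and the modulus is optimal, up to the value of $C$.

\begin{theorem}\label{thm:lower}
Let $g\in\sU$ be Lipschitz. There is $c=c(g,T)>0$ such that, for every modulus $\omega$ and every $n\ge2$,
\[
\sup_h\frac1{n!}\bigl|\nabla^n_{(h,\ldots,h)}\Fb[g](T)\bigr|\ge c^nJ_n(\omega),
\]
where $h$ ranges over the piecewise linear functions with $h(0)=0$ and $\omega_h\le\omega$. The case $J_n(\omega)=\infty$ is included.
\end{theorem}

\subsection{Exact regularity of the boundary-to-distribution map}

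We first describe the derivative of order one, which Theorem~\ref{thm:lower} excludes.

\begin{proposition}\label{prop:first}
At every $g\in\sU$ the map $\Fb$ is weakly $\sC$-differentiable, and its difference quotients converge uniformly over compact sets of directions. For each $t$ there is a finite non-negative measure $\mu_{g,t}$ with $\nabla_h\Fb[g](t)=\int h\,\dif\mu_{g,t}$. There is no $g\in\sU$ at which $\Fb$ is strongly $\sC$-differentiable.
\end{proposition}

\begin{theorem}\label{thm:class}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] The map $\Fb$ is always strongly $\sC^\omega$-differentiable. For $n\ge2$, it is $n$ times strongly (equivalently, weakly) $\sC^\omega$-differentiable if and only if
\[
\int_0^T\omega(\delta)^n\delta^{-(n+1)/2}\,\dif\delta<\infty .
\]
\item[(ii)] The map $\Fb$ is $\sC^\omega$-analytic if and only if $\omega(\delta)=O(\sqrt\delta)$ as $\delta\downarrow0$.
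\item[(iii)] There is an absolute constant $\lambda_0>0$ such that $\|R_m[g,h]\|_\infty\to0$ as $m\to\infty$ whenever $g\in\sU$, $h(0)=0$ and $\limsup_{\delta\downarrow0}\omega_h(\delta)/\sqrt\delta<\lambda_0$. On the other hand, for every Lipschitz $g\in\sU$ the Taylor series diverges for some $h\in\sC^{0,1/2}$ with $h(0)=0$.
\end{enumerate}
If the condition in \textup{(i)} or \textup{(ii)} fails, the corresponding property fails at every Lipschitz $g\in\sU$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Brownian scaling to the unit interval divides each of $a$, $h(0)$ and $J_n$ by $\sqrt T$ and preserves $\|\cdot\|_\sH$. We therefore take $T=1$. The letter $C$ denotes absolute constants, $\|\cdot\|_n$ is the norm of $L^n(\Px)$, and $\varphi$ is the standard normal density. Let $\eta_I$ be further standard normal variables, independent of each other and of $W$, and put
\[
w_I:=1+|\xi_I|+|\eta_I|.
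\]
Since $x_+^n\le n^ne^x$, every random variable $Z$ satisfies
\begin{equation}\label{eq:exp}
\|Z_+\|_n\le b+n\qquad\text{whenever }\ \Ex e^Z\le e^b,\ b\ge0 .
\end{equation}

\subsection{Near-minima of Brownian motion with an arbitrary drift}

Let $\Theta\subset[0,\infty)$ be a compact interval of length at most one, and let $g$ be any continuous function on $\Theta$. With $\min\emptyset=\infty$, set
\[
\Gamma:=\min_\Theta(g-W),\qquad\Gamma_I:=\min_{I\cap\Theta}(g-W).
\]
Fix $n\ge1$ and define
\[
\cN_j:=\{I:k(I)=j,\ \Gamma_I\le\Gamma+r_j\},\qquad\cB_k:=\cN_k\cup\cdots\cup\cN_{k+n-1}.
\]
Then $1\le\#\cN_j\le2^j+2$, and the parent of an interval in $\cN_{j+1}$ belongs to $\cN_j$.

\begin{proposition}\label{prop:near}
For all $\Theta$, $g$, $k\ge0$ and $n\ge1$, one has $\bigl\|\sum_{I\in\cB_k}w_I^2\bigr\|_n\le Cn$.
\end{proposition}

Call $I$ \emph{central} if it contains a point $s\in\Theta$, at distance at least $|I|/6$ from both its endpoints, with $g(s)-W_s\le\Gamma+r_I$. Let $\cB_k^{\mathrm c}$ be the set of central intervals in $\cB_k$.

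\begin{lemma}\label{lem:decode}
For each $M>0$ there is a constant $C_M$, depending only on $M$, such that
\[
\bigl\|\#\{I\in\cB_k^{\mathrm c}:|\xi_I|\le M\}\bigr\|_n\le C_Mn .
\]
\end{lemma}

\begin{proof}
Let $N_j$ count the central intervals of level $j$ with $|\xi_I|\le M$. Let $\cK$ be the part of $\{k,\ldots,k+n-1\}$ in one residue class modulo $8$, and fix integers $m_j\ge0$, $j\in\cK$, with sum $m$. Consider the families $S=\bigcup_{j\in\cK}S_j$ in which $S_j$ consists of $m_j$ intervals of level $j$ meeting $\Theta$. Let $E_S$ be the set of paths for which every $I\in S$ is central and has $|\xi_I|\le M$. Put $p_S:=18\sum_{I\in S}e_I$.

We claim that the translates $E_S+p_S$ are pairwise disjoint. Suppose that $x+p_S=x'+p_{S'}$ with $x\in E_S$, $x'\in E_{S'}$ and $S\ne S'$. Let $j$ be the least level with $S_j\ne S_j'$. Subtract the common terms of levels below $j$, and call the resulting path $y$. If $I\in S_j$, then $18e_I\ge3r_j$ at the point witnessing centrality, so
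\[
\Gamma_I(y)\le\Gamma(x)-2r_j .
\]
On any other interval $I$ of level $j$, only terms of higher levels contribute to $y-x$, so
\[
\Gamma_I(y)\ge\Gamma(x)-9r_j\sum_{i\ge1}16^{-i}\ge\Gamma(x)-r_j .
\]
Thus $S_j$ is the unique set of $m_j$ intervals of level $j$ with the smallest values of $\Gamma_I(y)$. The same is true of $S_j'$, a contradiction.

By the Cameron--Martin formula, $\Px(W\in E_S+p_S)\ge B^{-m}\Px(W\in E_S)$ with $B:=e^{18M+162}$. Hence
\[
\Ex\prod_{j\in\cK}\binom{N_j}{m_j}=\sum_S\Px(W\in E_S)\le B^m .
\]
Multiplying by $(2B)^{-m}$ and summing over all $(m_j)$ gives
\[
\Ex\bigl(1+\tfrac1{2B}\bigr)^{\sum_{j\in\cK}N_j}\le2^{\#\cK}\le2^n .
\]
Apply~\eqref{eq:exp} and add the bounds for the eight residue classes.
\end{proof}

\begin{lemma}\label{lem:coeff}
One has $\bigl\|\sum_{I\in\cB_k}\xi_I^2\bigr\|_n\le C\bigl(n+\max_{j\le k}\|\#\cB_j\|_n\bigr)$.
\end{lemma}

\begin{proof}
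Write $r=r_k$, and let $I$ range over the intervals of level $k$ that meet $\Theta$. A \emph{tree} in $I$ is a finite, possibly empty, family of dyadic subintervals of $I$ that contains the parent of each of its members other than $I$. There are at most $4^m$ trees with $m$ members. Therefore
\[
Q_I:=\sup_{\text{trees }\mathcal T\text{ in }I}\ \sum_{J\in\mathcal T}\bigl(\xi_J^2/4-3\bigr)\ge0
\]
satisfies $\Ex e^{Q_I}\le\sum_{m\ge0}(4\sqrt2e^{-3})^m\le2$. The members of $\cB_k$ inside $I$ form a tree, which is empty unless $I\in\cN_k$. Hence
\begin{equation}\label{eq:tree}
\sum_{J\in\cB_k}\xi_J^2\le12\,\#\cB_k+4\sum_{I\in\cN_k}Q_I .
\end{equation}

Let $\cG$ be generated by the values of $W$ at the multiples of $2^{-k}$. We show that, for a large absolute constant $\lambda$, the sum
\[
H(x):=\sum_I\Bigl(\tfrac14Q_I\one_{\Gamma_I\le x+2r}-\lambda e^{-(\Gamma_I-x)_+/r}\Bigr)
\]
satisfies
\begin{equation}\label{eq:H}
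\Ex(e^{H(x)}\mid\cG)\le1\qquad\text{for every $\cG$-measurable }x .
\end{equation}
Given $\cG$, the summands are independent, because each depends only on the Brownian bridge over its own interval. Let $rY_I$ be the uniform norm of that bridge. The pair $(Q_I,Y_I)$ is independent of $\cG$, its law does not depend on $I$ or $k$, and $Y_I$ has Gaussian tails.

Let $\Gamma_I^0$ be the value of $\Gamma_I$ when the bridge is replaced by zero, so that $|\Gamma_I-\Gamma_I^0|\le rY_I$. Put $D:=(\Gamma_I^0-x)_+/r$ and $u:=e^{-D}\in(0,1]$. By the Cauchy--Schwarz inequality,
\[
\Ex\bigl(\exp\{\tfrac12Q_I\one_{\Gamma_I\le x+2r}\}\mid\cG\bigr)\le1+\sqrt2\,\Px(Y_I\ge D-2\mid\cG)^{1/2}\le e^{C_1u}
\]
with $C_1$ absolute. By Jensen's inequality,
\[
\Ex\bigl(\exp\{-2\lambda e^{-(\Gamma_I-x)_+/r}\}\mid\cG\bigr)
\le\Ex\bigl(\exp\{-2\lambda ue^{-Y_I}\}\mid\cG\bigr)
\le\bigl(\Ex\exp\{-2\lambda e^{-Y_I}\}\bigr)^u,
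\]
which is at most $e^{-C_1u}$ if $\lambda$ is large. Another application of the Cauchy--Schwarz inequality proves~\eqref{eq:H}.

We now let $x$ depend on the whole path. Given $\cG$, the minimum $\Gamma$ is a Lipschitz function of $(\xi_J)_{k(J)\ge k}$ in the $\ell^2$ distance, with constant $r/2$. Put $\mu:=\Ex(\Gamma\mid\cG)$. Gaussian concentration \cite[Theorem~5.6]{BLM} gives
\[
\Px(|\Gamma-\mu|\ge yr\mid\cG)\le2e^{-2y^2},\qquad y\ge0.
\]
Let $x_*$ be the largest point of $\mu+r\mathbb Z$ not exceeding $\Gamma$. By~\eqref{eq:H} and the Cauchy--Schwarz inequality,
\[
\Ex e^{H(x_*)/2}\le\sum_{i\in\mathbb Z}\Px(x_*=\mu+ir)^{1/2}\le C,
\]
so $\|H(x_*)_+\|_n\le Cn$ by~\eqref{eq:exp}. As $x_*\le\Gamma<x_*+r$, we have
\begin{equation}\label{eq:Q}
\sum_{I\in\cN_k}Q_I\le4H(x_*)+4\lambda\Sigma,\qquad\Sigma:=\sum_Ie^{-(\Gamma_I-\Gamma)/r}.
\end{equation}

Finally, the number of intervals $I$ with $\Gamma_I\le\Gamma+2^{i/2}r$ is at most $3\cdot2^i\,\#\cN_{(k-i)_+}$. Indeed, for $i\le k$ each of them has an ancestor in $\cN_{k-i}$, and for $i>k$ there are at most $2^k+2$ intervals in all. Consequently
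\[
\Sigma\le\#\cN_k+3\sum_{i\ge1}2^ie^{-2^{(i-1)/2}}\#\cN_{(k-i)_+},
\]
and $\|\Sigma\|_n\le C\max_{j\le k}\|\#\cB_j\|_n$. Combine this with~\eqref{eq:tree} and~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Fix $K$, and let $U$ be the supremum of $\|\#\cB_k\|_n$ over all $\Theta$, $g$ and $k\le K$. It is finite. By Lemmas~\ref{lem:decode} and~\ref{lem:coeff},
\[
\|\#\cB_k^{\mathrm c}\|_n\le C_Mn+CM^{-2}(n+U),\qquad k\le K .
\]
Realise $W$ as $W_s=\widetilde W_{s+1/3}-\widetilde W_{1/3}$ for a Brownian motion $\widetilde W$. Define $\widetilde\cB_k^{\mathrm c}$ from $\widetilde W$, $\Theta+\frac13$ and $g(\cdot-\frac13)$. The last bound applies to it as well.

Each $I\in\cN_j$ contains a point $s\in\Theta$ with $g(s)-W_s\le\Gamma+r_j$. Since $\dist(\frac13,2^{-j}\mathbb Z)=2^{-j}/3$, one of $s$ and $s+\frac13$ is at distance at least $2^{-j}/6$ from $2^{-j}\mathbb Z$. So either $I$ is central, or $I+\frac13$ meets an interval of level $j$ that is central for $\widetilde W$. Each interval of the latter kind meets at most two such translates. Thus $\#\cB_k\le\#\cB_k^{\mathrm c}+2\,\#\widetilde\cB_k^{\mathrm c}$, and
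\[
U\le3C_Mn+3CM^{-2}(n+U).
\]
A large absolute $M$ gives $U\le Cn$, uniformly in $K$.

Lemma~\ref{lem:coeff} now yields $\|\sum_{\cB_k}\xi_I^2\|_n\le Cn$. The same bound holds for $\sum_{\cB_k}\eta_I^2$ by~\eqref{eq:exp}, because $\Ex\exp\{\sum_{\cB_k}(\eta_I^2/4-1)\}\le1$. It remains to use $w_I^2\le3(1+\xi_I^2+\eta_I^2)$.
\end{proof}

\subsection{The Taylor expansion}

Fix $g\in\sU_a$ and $t\in[0,1]$, and take $\Theta=[0,t]$. Put
\[
\chi:=\one_{\tau_g>t}=\one_{\Gamma>0},\qquad\cA:=\{I\subset[0,1]\text{ dyadic}:\Gamma_I\le r_I\}.
\]
The family $\cA$ contains the ancestors of its members. When $\chi=1$, it is finite and contained in $\bigcup_j\cN_j$.

\begin{lemma}\label{lem:gap}
For $k\ge0$,
\begin{equation}\label{eq:initial}
\Px([0,2^{-k}]\in\cA)\le2\exp\{-a^2/(8r_k^2)\}.
\end{equation}
If $V$ is the sum of $w_I^2$ over the non-initial $I\in\cA$ with $k\le k(I)<k+n$, then
\begin{equation}\label{eq:gap}
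\Ex\bigl[(1+V)^n;\,0<\Gamma\le r\bigr]\le(Cn)^nr/a,\qquad r>0 .
\end{equation}
In particular, $\Px(0<\Gamma\le r)\le Cr/a$.
\end{lemma}

\begin{proof}
The bound~\eqref{eq:initial} is trivial if $r_k>a/2$. Otherwise the event forces $W$ to reach $a/2$ by time $r_k^2$, and the reflection principle applies.

For $r>a/2$, the bound~\eqref{eq:gap} follows from Proposition~\ref{prop:near}. Let $r\le a/2$, and let $u_0$ be the power of $2$ in $(a^2/8,a^2/4]$. Let $\sigma$ be the largest $u\in\{u_0,u_0/2,\ldots\}$ such that $W<a/2$ on $[0,u]$. For $u<t$ in this set, put $\Gamma^u:=\min_{[u,t]}(g-W)$. Let $V_u$ be the sum of $w_I^2$ over the $I\subset[u,1]$ with $k\le k(I)<k+n$ and $\Gamma_I\le\Gamma^u+r_I$. Proposition~\ref{prop:near}, applied to $[u,t]$ with $2n$ in place of $n$, gives $\|1+V_u\|_{2n}\le Cn$.

On $\{\sigma=u\}$ we have $g-W>a/2\ge\sqrt u$ on $[0,u]$, so no subinterval of $[0,u]$ is in $\cA$. A non-initial interval lies either in $[0,u]$ or in $[u,1]$. Hence, on $\{\sigma=u,\ 0<\Gamma\le r\}$, we have $u<t$, $\Gamma=\Gamma^u$ and $V\le V_u$. If $u<u_0$, then also $W_u\ge a/2-O_u$ on this event, where $O_u:=\max_{[u,2u]}(W-W_u)$.

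The variables $V_u$, $O_u$ and $\Gamma^u+W_u$ are jointly independent of $W_u$. Given them, the condition $0<\Gamma^u\le r$ confines $W_u$ to an interval of length $r$. Integrating over $W_u$ gives, for $u<u_0$,
\begin{align*}
\Ex\bigl[(1+V)^n;\,0<\Gamma\le r,\ \sigma=u\bigr]
&\le ru^{-1/2}\,\Ex\bigl[(1+V_u)^n\bigl(\one_{O_u>a/4}+e^{-a^2/(32u)}\bigr)\bigr]\\
&\le(Cn)^nru^{-1/2}e^{-a^2/(64u)}.
\end{align*}
The final bound also holds for $u=u_0$, where we simply bound the density of $W_u$ by $u^{-1/2}$. Summing over $u$ proves~\eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:sum}
For any numbers $\gamma_k\ge0$,
\[
\Ex\Bigl[\chi\Bigl(\sum_{I\in\cA}\gamma_{k(I)}w_I^2\Bigr)^n\Bigr]\le\frac{(Cn)^n}a\sum_{k\ge0}r_k\gamma_k^n .
\]
\end{lemma}

\begin{proof}
It suffices to treat separately the initial and the non-initial members of $\cA$. Let $\cA'$ be either family. Divide the levels into blocks $[jn,(j+1)n)$, $j\ge0$. Let $V_j$ be the sum of $w_I^2$ over the members of $\cA'$ in block $j$, let $\bar\gamma_j$ be the largest $\gamma_k$ in that block, and put $\rho_j:=r_{jn}$. When $\chi=1$ and $\cA'\ne\emptyset$, let $\ell$ be the last block met by $\cA'$. Then
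\[
\Ex[\chi V_j^n;\,\ell=l]\le(Cn)^n\rho_l/a .
\]
For the non-initial family this follows from~\eqref{eq:gap}, since $\ell=l$ implies $\Gamma\le\rho_l$. For the initial family, $\ell=l$ implies $[0,\rho_l^2]\in\cA$, and we use the Cauchy--Schwarz inequality, \eqref{eq:initial} and the bound $\|\chi V_j\|_{2n}\le Cn$ from Proposition~\ref{prop:near}.

Apply Minkowski's inequality on each event $\{\ell=l\}$, and then Young's convolution inequality:
\[
\Ex\Bigl[\chi\Bigl(\sum_j\bar\gamma_jV_j\Bigr)^n\Bigr]
\le\frac{(Cn)^n}a\sum_l\Bigl(\sum_{j\le l}2^{-(l-j)/2}\rho_j^{1/n}\bar\gamma_j\Bigr)^n
\le\frac{(Cn)^n}a\sum_j\rho_j\bar\gamma_j^n .
\]
The last sum is at most $2^{n/2}\sum_kr_k\gamma_k^n$.
\end{proof}

We now connect $\cA$ with the derivatives of $\Fb$. For finitely many real $z_I$, the Cameron--Martin formula reads
\[
\Fb\Bigl[g+\sum_Iz_Ie_I\Bigr](t)=\Ex\Bigl[\chi\prod_Ie^{-z_I\xi_I-z_I^2/2}\Bigr].
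\]
The product is a smooth function of $z$ with values in $L^2(\Px)$. Also $\Px(\tau_g=t)\le\Px(W_t=g(t))=0$, so $\chi$ is $L^2$-continuous in $t$. The left-hand side is therefore a smooth function of $z$ with values in $\sC$. If $I$ occurs $m_I$ times among $I_1,\ldots,I_n\in\cD$, then
\begin{equation}\label{eq:d}
d_g(I_1,\ldots,I_n)(t):=\nabla^n_{(e_{I_1},\ldots,e_{I_n})}\Fb[g](t)=(-1)^n\Ex\Bigl[\chi\prod_I\He_{m_I}(\xi_I)\Bigr].
\end{equation}
Here $\He_m(x)=\Ex(x+\mathrm i\eta)^m$, with $\eta$ standard normal, is the $m$-th Hermite polynomial. Write $\cA_*:=\cA\cup\{*\}$.

\begin{lemma}\label{lem:local}
One has $|d_g(I_1,\ldots,I_n)(t)|\le6^n\,\Ex\bigl[\chi\prod_{i=1}^nw_{I_i}\one_{I_i\in\cA_*}\bigr]$.
\end{lemma}

\begin{proof}
We first show that, for $m\ge1$ and $\theta\in\mathbb R$,
\begin{equation}\label{eq:herm}
\Bigl|\int_{-\infty}^\theta\He_m(x)\varphi(x)\,\dif x\Bigr|\le6\int_{\theta-1}^\theta\Ex(1+|x|+|\eta|)^m\varphi(x)\,\dif x .
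\end{equation}
The left-hand side equals $|\He_{m-1}(\theta)|\varphi(\theta)$, which is at most $\Ex(|\theta|+|\eta|)^{m-1}\varphi(\theta)$. Put $\delta:=1/(1+|\theta|)$. On $[\theta-\delta,\theta]$ we have $\varphi(x)\ge\varphi(\theta)/e$ and $1+|x|\ge\max(1,|\theta|)\ge1/(2\delta)$. Since $2e<6$, this proves~\eqref{eq:herm}.

Let $S$ be the set of intervals among $I_1,\ldots,I_n$ that are minimal under inclusion (the symbol $*$ is not counted as an interval). Their interiors are disjoint. Let $\chi_0$ be the indicator that $W<g$ at all points of $[0,t]$ outside these interiors. For $I\in S$ put
\begin{equation}\label{eq:theta}
\theta_I:=\inf\Bigl\{\frac{g(s)-W_s+\xi_Ie_I(s)}{e_I(s)}:\ s\le t,\ e_I(s)>0\Bigr\}.
\end{equation}
The variables $\chi_0$ and $\theta_I$ depend only on $(\xi_J)_{J\notin S}$, and almost surely
\[
\chi=\chi_0\prod_{I\in S}\one_{\xi_I<\theta_I}.
\]

In~\eqref{eq:d}, integrate first over the $\xi_I$, $I\in S$. The result is zero if some $\theta_I$ is infinite, and otherwise~\eqref{eq:herm} applies. Bound the remaining Hermite factors by $|\He_m(x)|\le\Ex(1+|x|+|\eta|)^m$. This gives
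\[
|d_g(I_1,\ldots,I_n)(t)|\le6^n\,\Ex\Bigl[\chi\prod_{i=1}^nw_{I_i}\prod_{I\in S}\one_{\theta_I-1\le\xi_I<\theta_I}\Bigr].
\]
If $\theta_I-1\le\xi_I<\theta_I$, then $\Gamma_I\le\max e_I<r_I$, so $I$ and all its ancestors are in $\cA$. Every $I_i\ne*$ contains a member of $S$, and the claim follows.
\end{proof}

For $h\in\sC$ define the random seminorm
\[
\Lambda(h):=\chi\sum_{I\in\cA_*}|c_I(h)|\,w_I .
\]

\begin{lemma}\label{lem:Lambda}
For $v\in\sH$ and $h\in\sC$,
\begin{align}
\|\Lambda(v)\|_n&\le Ca^{-1/n}\sqrt n\,\|v\|_\sH,\label{eq:LH}\\
\|\Lambda(h)\|_n&\le Cn\bigl((J_n(\omega_h)/a)^{1/n}+|h(0)|/a\bigr).\label{eq:LJ}
\end{align}
If $J_n(\omega)<\infty$, then $\|\Lambda(h-\Pi_Kh)\|_n\to0$ as $K\to\infty$, uniformly over $\|h\|_\omega\le1$, $g\in\sU_a$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
We have $\Lambda(v)^2\le\|v\|_\sH^2\,\chi\sum_{\cA_*}w_I^2$. Lemma~\ref{lem:sum} with $\gamma_k=1$ gives~\eqref{eq:LH}, since $\|w_*^2\|_n\le Cn$ and $a\le1$.

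By writing $h=(h-h(0))+h(0)$, we may treat separately the cases $h(0)=0$ and $h\equiv1$. Suppose that $h(0)=0$. Then $|c_I(h)|\le\gamma_k:=2\omega_h(2^{-k-1})/r_k$ at level $k$, and
\begin{equation}\label{eq:gamma}
r_k\gamma_k^n\le2^{n+1}\int_{2^{-k-1}}^{2^{-k}}\omega_h(\delta)^n\delta^{-(n+1)/2}\,\dif\delta .
\end{equation}
As $w_I\le w_I^2$, Lemma~\ref{lem:sum} yields
\begin{equation}\label{eq:tail}
\|\Lambda(h-\Pi_Kh)\|_n^n\le\frac{(Cn)^n}a\int_0^{2^{-K}}\omega_h(\delta)^n\delta^{-(n+1)/2}\,\dif\delta .
\end{equation}
This proves the convergence claim in this case. Now choose $K$ with $n\le2^K<2n$. Then $\gamma_K\le CJ_n(\omega_h)^{1/n}$ by~\eqref{eq:gamma}, so
\[
\|\Pi_Kh\|_\sH\le2^K\omega_h(2^{-K})\le2^{K/2}\gamma_K\le C\sqrt n\,J_n(\omega_h)^{1/n}.
\]
Adding~\eqref{eq:LH} for $\Pi_Kh$ to the $n$-th root of~\eqref{eq:tail} gives~\eqref{eq:LJ}.

For $h\equiv1$ the only non-zero coefficients are $c_*(h)=1$ and $c_I(h)=1/r_I$ for initial $I$. By~\eqref{eq:initial} and $\|w_I\|_{2n}\le C\sqrt n$,
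\[
\|\Lambda(h-\Pi_Kh)\|_n\le C\sqrt n\sum_{k\ge K}r_k^{-1}\exp\{-a^2/(16nr_k^2)\}.
\]
This tends to zero as $K\to\infty$, and is at most $Cn/a$ for $K=0$. The index $*$ contributes at most $C\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $J_n(\omega)<\infty$. For $1\le j\le n$, $g\in\sU_a$ and $h_1,\ldots,h_j\in\sC^\omega$, define
\[
D_g^j[h_1,\ldots,h_j]:=\sum_{I_1,\ldots,I_j\in\cD}d_g(I_1,\ldots,I_j)\prod_{i=1}^jc_{I_i}(h_i).
\]
By Lemma~\ref{lem:local} and H\"older's inequality, the sum of the absolute values of the terms at time $t$ is at most
\begin{equation}\label{eq:Dbound}
6^j\prod_{i=1}^j\|\Lambda(h_i)\|_n .
\end{equation}
By the same estimate and Lemma~\ref{lem:Lambda}, the terms involving a level $\ge L$ contribute $o(1)$ as $L\to\infty$, uniformly over $\|h_i\|_\omega\le1$, $g\in\sU_a$ and $t$. Thus $D^j_g$ is a bounded $j$-linear map into $\sC$.

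Given $g\in\sU$, choose $a$ and $\varepsilon$ such that $\sU_a$ contains the uniform ball of radius $\varepsilon$ about $g$. Let $\mathcal O$ be an open ball about the origin of $\sC^\omega$ on which $\|h\|_\infty<\varepsilon$. Since $\|\Pi_Kh\|_\infty\le\|h\|_\infty$, both $g+h$ and $g+\Pi_Kh$ lie in $\sU_a$ for $h\in\mathcal O$. The map $G_K(h):=\Fb[g+\Pi_Kh]$ is smooth on $\mathcal O$, with $j$-th derivative $D^j_{g+\Pi_Kh}[\Pi_K\,\cdot\,,\ldots,\Pi_K\,\cdot\,]$.

On $[2^{-K},1]$ we have $|h-\Pi_Kh|\le\omega_h(2^{-K})$. So for $2^{-K}\le a^2$, Lemma~\ref{lem:gap} shows that the survival indicators of $g+h$ and $g+\Pi_Kh$ at time $t$ differ with probability at most
\[
\Px\Bigl(\max_{[0,2^{-K}]}W\ge a\Bigr)+C\omega_h(2^{-K})/a .
\]
This tends to zero uniformly in $h\in\mathcal O$ and $t$. Hence $G_K(h)\to\Fb[g+h]$ uniformly on $\mathcal O$. By~\eqref{eq:d} and the Cauchy--Schwarz inequality, each coefficient $d_{g+\Pi_Kh}(I_1,\ldots,I_j)$ likewise converges uniformly to $d_{g+h}(I_1,\ldots,I_j)$.

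Together with the uniform tail estimate, this shows that the $j$-th derivative of $G_K$ converges to $D^j_{g+h}$ in operator norm, uniformly on $\mathcal O$, for every $j\le n$. It follows that $h\mapsto\Fb[g+h]$ is $n$ times continuously Fr\'echet differentiable on $\mathcal O$, with derivatives $D^j_{g+h}$. This proves~(i).

For (ii), apply (i) with the modulus $\omega_h(\delta)+\delta$. The bounds on the $n$-th derivative follow from~\eqref{eq:Dbound}, Lemma~\ref{lem:Lambda}, the inequality $\Lambda(h)\le\Lambda(h-v)+\Lambda(v)$ and $n!\ge(n/e)^n$. They hold at every point of the segment from $g$ to $g+h$, because $\sU_a$ is convex. Taylor's formula on this segment gives the bounds on the remainder.
\end{proof}

\subsection{The lower bound}

In this subsection $g\in\sU$ has Lipschitz constant $L$, all derivatives are evaluated at $t=1$, and $c$ denotes positive constants depending only on $g$.

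\begin{lemma}\label{lem:run}
If $I_1,\ldots,I_n$ are distinct intervals of level $k$, then $d_g(I_1,\ldots,I_n)\ge0$. If they are consecutive and lie in $[\frac12,1]$, then $d_g(I_1,\ldots,I_n)\ge c^nr_k^3$.
\end{lemma}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem:local}, integration over the $\xi_{I_i}$ gives
\begin{equation}\label{eq:pos}
d_g(I_1,\ldots,I_n)=\Ex\Bigl[\chi_0\prod_{i=1}^n\varphi(\theta_{I_i})\Bigr]\ge0 .
\end{equation}
Now suppose that $\bigcup_iI_i=[p,q]\subset[\frac12,1]$. Write $r=r_k$ and $X=g-W$. Let $E$ be the event that $X>0$ on $[0,p]\cup[q,1]$ and that $X\in[r,2r]$ at the $n+1$ endpoints of the $I_i$. We claim that $\Px(E)\ge c^nr^3$.

We use two facts. On any interval, $g$ differs from its chord by at most $2L$ times the distance to the nearer endpoint. A Brownian bridge of duration at most one, with endpoint values $x,y>0$, stays positive with probability at least $1-e^{-2xy}$.

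With positive probability, $X>0$ on $[0,\frac14]$ and $X_{1/4}\in[2L+1,2L+2]$. Given such a value of $X_{1/4}$, we have $X_p\in[r,2r]$ with probability at least $cr$. Given both values, $X$ dominates on $[\frac14,p]$ a Brownian bridge from $1$ to $r$, and so stays positive with probability at least $1-e^{-2r}\ge cr$. Each of the next $n$ increments of $X$ has variance $r^2$ and mean at most $Lr^2$ in absolute value, so it leads back to $[r,2r]$ with probability at least $c$. From $X_q\ge r$, the probability of staying positive until time $1$ is at least
\[
\Px(W_s+Ls<r\text{ for all }s\le1)\ge\Px(W_1\le-L-1)(1-e^{-2r})\ge cr .
\]
The claim follows by the Markov property.

On $E$ we have $\chi_0=1$. For $I=I_i$ put $\beta_I:=\sum_{J\subsetneq I}\xi_Je_J$. Since $g$ differs from its chord on $I$ by at most $2Le_I$, formula~\eqref{eq:theta} shows that, on $E$,
\[
\inf_{e_I>0}\frac{r-\beta_I}{e_I}-2L\le\theta_I\le\inf_{e_I>0}\frac{2r-\beta_I}{e_I}+2L .
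\]
Both bounds are almost surely finite, and by scaling their joint law does not depend on $I$. These pairs of bounds are independent of each other and of $E$. Bounding each $\varphi(\theta_I)$ in~\eqref{eq:pos} by the minimum of $\varphi$ between the two bounds gives $d_g(I_1,\ldots,I_n)\ge c^n\Px(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $D$ for the $n$-th derivative at $g$, acting on finite linear combinations of Schauder functions. Define $k_0$ by $2n\le2^{k_0}<4n$. For $k\ge k_0$, the interval $[\frac12,1]$ contains at least $2^k/(4n)$ non-overlapping runs of $n$ consecutive intervals of level $k$. Let $u_{k,i}$ be the sum of $e_I$ over the $i$-th members of these runs. Both parts of Lemma~\ref{lem:run} together give
\begin{equation}\label{eq:level}
D[u_{k,1},\ldots,u_{k,n}]\ge c^nr_k .
\end{equation}

We next select levels that can be superposed without violating the modulus. Put
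\[
\omega_k:=\omega(2^{-k}),\qquad b:=\frac{n-1}{2n}\in\bigl[\tfrac14,\tfrac12\bigr),\qquad x_k:=2^{bk}\omega_k .
\]
Fix $K\ge k_0$, and restrict all levels to $[k_0,K]$. Let $\cK$ be the set of $k$ such that $x_k\ge2^{-|k-j|/8}x_j$ for all $j$. For each $j$, an index $k$ maximising $2^{-|k-j|/8}x_k$ belongs to $\cK$ by the triangle inequality, and it satisfies $x_j\le2^{-|k-j|/8}x_k$. Hence
\begin{equation}\label{eq:peaks}
\sum_{j=k_0}^Kx_j^n\le C\sum_{k\in\cK}x_k^n .
\end{equation}
For $k<l$ in $\cK$, the ratio $x_l/x_k$ lies between $2^{-(l-k)/8}$ and $2^{(l-k)/8}$. Therefore
\[
\omega_l\le2^{-(l-k)/8}\omega_k,\qquad2^k\omega_k\le2^{-3(l-k)/8}\,2^l\omega_l .
\]
By these inequalities and~\eqref{eq:subadd}, every function of the form
\begin{equation}\label{eq:hsign}
h=\sum_{k\in\cK}\frac{\omega_k}{r_k}\sum_{i=1}^n\pm u_{k,i}
\end{equation}
satisfies $\omega_h(\delta)\le\sum_{k\in\cK}\omega_k\min(1,2^k\delta)\le C\omega(\delta)$.

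Independently for each $k\in\cK$, choose $(\varepsilon_{k,1},\ldots,\varepsilon_{k,n})$ uniformly among the sign vectors with product $1$. Put $h_i:=\sum_{k\in\cK}\varepsilon_{k,i}\omega_kr_k^{-1}u_{k,i}$. The product of any non-empty proper subset of the signs of one level has mean zero. So terms mixing different levels vanish in expectation, and by~\eqref{eq:level},
\[
\Ex D[h_1,\ldots,h_n]=\sum_{k\in\cK}(\omega_k/r_k)^nD[u_{k,1},\ldots,u_{k,n}]\ge c^n\sum_{k\in\cK}x_k^n .
\]
By polarisation, $D[h_1,\ldots,h_n]$ is the average of $\sigma_1\cdots\sigma_nD[h,\ldots,h]/n!$ over $h=\sum_i\sigma_ih_i$, $\sigma_i=\pm1$. Hence some $h$ of the form~\eqref{eq:hsign} has $|D[h,\ldots,h]|/n!\ge c^n\sum_{k\in\cK}x_k^n$.

Divide this $h$ by $C$, use~\eqref{eq:peaks} and let $K\to\infty$. The supremum in the theorem is then at least $c^n\sum_{k\ge k_0}x_k^n$. Finally, $\omega(4\delta)\le4\omega(\delta)$ and $1/(4n)<2^{-k_0}$, so
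\[
J_n(\omega)\le C^n\int_0^{2^{-k_0}}\omega(\delta)^n\delta^{-(n+1)/2}\,\dif\delta\le C^n\sum_{k\ge k_0}x_k^n .\qedhere
\]
\end{proof}

\subsection{Exact regularity}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
By Lemma~\ref{lem:gap}, $\Fb$ is Lipschitz in the uniform norm on each $\sU_a$. Thus, for small $\varepsilon$, the maps $h\mapsto\varepsilon^{-1}(\Fb[g+\varepsilon h]-\Fb[g])$ are uniformly Lipschitz on any given bounded subset of $\sC$. By Theorem~\ref{thm:upper}, they converge to a linear map on the dense subspace of Lipschitz functions. They therefore converge, uniformly on compact sets, to a bounded linear map on $\sC$. This map is positive because $\Fb$ is monotone in the boundary, and the Riesz representation theorem gives $\mu_{g,t}$.

The measure $\mu:=\mu_{g,1}$ is non-zero. Indeed, integration over $\xi_*$ in~\eqref{eq:d} gives $\nabla_{e_*}\Fb[g](1)=\Ex\varphi(\theta)>0$, where $\theta:=\inf_{0<s\le1}(g(s)-W_s+sW_1)/s$ is finite.

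Choose continuous $\phi_N:[0,1]\to[0,1]$ with $\int\phi_N\,\dif\mu\le1/N$ that equal $1$ on a finite $1/N$-dense set of non-atoms of $\mu$. For small $\varepsilon>0$, a path that exceeds $g-\varepsilon$ somewhere crosses $g-\varepsilon\phi_N$ for all large $N$. Hence
\[
\liminf_{N\to\infty}|R_1[g,-\varepsilon\phi_N](1)|\ge\Fb[g](1)-\Fb[g-\varepsilon/2](1)=\tfrac\varepsilon2\mu([0,1])+o(\varepsilon).
\]
Since $\|\varepsilon\phi_N\|_\infty=\varepsilon$, the derivative is not strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(i) The first assertion follows from Proposition~\ref{prop:first} and the relative compactness of the unit ball of $\sC^\omega$. For $n\ge2$, sufficiency is Theorem~\ref{thm:upper}(i). If the integral diverges, Theorem~\ref{thm:lower} shows that the $n$-th derivative at any Lipschitz $g$ is unbounded on that ball.

(ii) If $\omega(\delta)\le\lambda\sqrt\delta$ for $\delta\le1/n$, then
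\begin{equation}\label{eq:half}
J_n(\omega)\le2\lambda^n .
\end{equation}
Sufficiency now follows from Theorem~\ref{thm:upper}. Conversely, if $\Fb$ is $\sC^\omega$-analytic at a Lipschitz $g$, then $J_n(\omega)^{1/n}$ is bounded by Theorem~\ref{thm:lower}. Since $J_n(\omega)\ge\frac12\omega(\frac1{2n})^nn^{(n-1)/2}$, this forces $\omega(\delta)=O(\sqrt\delta)$.

(iii) If $h(0)=0$, then $g$ and $g+h$ belong to a common $\sU_a$. By~\eqref{eq:main} and~\eqref{eq:half}, the first assertion holds with $\lambda_0=1/C$.

For the second, let $P_n(h):=\frac1{n!}\nabla^n_{(h,\ldots,h)}\Fb[g](1)$. Let $k\ge2$ and $n=2^{k-1}$, and let $I_1,\ldots,I_n$ be the intervals of level $k$ in $[\frac12,1]$. For any polygon $f$, the average of $\sigma_1\cdots\sigma_nP_n(f+\sum_i\sigma_ie_{I_i})$ over all signs equals $d_g(I_1,\ldots,I_n)(1)$. By Lemma~\ref{lem:run} this is at least $c_1^n$, where $c_1>0$ depends only on $g$. So some choice of signs gives $|P_n(f+\sum_i\sigma_ie_{I_i})|\ge c_1^n$.

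Add such sums successively at levels $k_1<k_2<\cdots$, starting from $f=0$, and call the total $h$. Whatever the signs, the part of $h$ with levels $\ge k$ has modulus of continuity at most
\[
\sum_{j\ge k}r_j\min(1,2^j\delta)\le C\min(\sqrt\delta,r_k).
\]
Thus $h\in\sC^{0,1/2}$, and this part has norm $O(r_k^{1-2\alpha})$ in $\sC^{0,\alpha}$ for $\alpha<\frac12$. By (i), each $P_n$ is continuous on some such space. At each stage we can therefore take $k_{i+1}$ so large that, whatever is added later, $|P_{n_i}(h)|\ge c_1^{n_i}/2$, where $n_i=2^{k_i-1}$. The Taylor series in the direction $h/c_1$ then diverges.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[H\"older perturbations]
Let $\omega(\delta)=\delta^\alpha$ and $\kappa:=\frac12(1-n(1-2\alpha))$. Then $J_n(\omega)=(T/n)^\kappa/\kappa$ if $\kappa>0$, and $J_n(\omega)=\infty$ otherwise. So $\Fb$ is $n$ times $\sC^{0,\alpha}$-differentiable exactly when
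\[
\alpha>\frac12-\frac1{2n}.
\]
The second derivative requires $\alpha>\frac14$, and the third requires $\alpha>\frac13$.

Let $\frac12\le\alpha\le1$ and let $g$ be Lipschitz. For $n\ge2$, the supremum of the $n$-th Taylor term over the $h$ with $h(0)=0$ in the unit ball of $\sC^{0,\alpha}$ lies between $c^n(n!)^{1/2-\alpha}$ and $C^n(n!)^{1/2-\alpha}$, with constants depending on $g$ and $T$. In particular, the rate $1/\sqrt{n!}$ in~\eqref{eq:liang} is optimal up to exponential factors, even for Lipschitz perturbations.
\end{example}

\begin{example}[Rapid oscillations]
Let $h(s)=\varepsilon\sin(\nu s)$ with $\varepsilon,\nu>0$, so that $\omega_h(\delta)\le\varepsilon\min(2,\nu\delta)$. If $g,g+h\in\sU_a$, Theorem~\ref{thm:upper} gives
\[
\|R_{n-1}[g,h]\|_\infty\le\frac{(C\varepsilon\sqrt\nu)^n}{a\sqrt\nu},\qquad n\ge2 .
\]
The expansion parameter is thus $\varepsilon\sqrt\nu$, whereas $\|h\|_\sH$ is of order $\varepsilon\nu$ for large $\nu$.
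\end{example}

\begin{example}[Polygonal approximation]
Let $g\in\sU$ be twice continuously differentiable, and let $g_N$ be the polygon interpolating it at the points $jT/N$. Liang and Borovkov \cite[Theorem~5]{LB} proved that
\[
N^2\nabla_{g_N-g}\Fb[g](T)\to\frac{T^2}{12}\nabla_{\ddot g}\Fb[g](T).
\]
To pass from this to the approximation error itself, one needs $R_1[g,g_N-g]=o(N^{-2})$. The bound~\eqref{eq:liang} gives only $O(N^{-2})$, because $\|g_N-g\|_\sH$ is of order $1/N$ unless $g$ is linear. However,
\[
\omega_{g_N-g}(\delta)\le\|\ddot g\|_\infty\,\frac TN\min\Bigl(\delta,\frac TN\Bigr),
\]
so $J_2(\omega_{g_N-g})=O(N^{-7/2})$. Theorem~\ref{thm:upper} yields $\|R_1[g,g_N-g]\|_\infty=O(N^{-7/2})$, and hence
\[
\lim_{N\to\infty}N^2\bigl(\Fb[g_N](T)-\Fb[g](T)\bigr)=\frac{T^2}{12}\int\ddot g\,\dif\mu_{g,T}.
\]
\end{example}

\end{document}
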